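# Degrees of Freedom of the $K$-User Interference Channel with a Reconfigurable Intelligent Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the sum degrees of freedom (DoF) of the $K$-user single-antenna fading interference channel aided by a reconfigurable intelligent surface (RIS) with $N$ elements. The best previous bounds for this channel differ by an amount linear in $K$. For an active RIS and every $K\ge2$ and $N\le K(K-1)$, we show that the sum DoF is at most
$$\max\left\{\frac{K}{2-\frac{N}{K(K-1)}},\ \frac{1+\sqrt{1+4N}}{2}\right\}$$
and falls short of this number by less than one. As $K\to\infty$ with $N/K^2\to q$, the DoF per user therefore converges to $\max\{1/(2-q),\sqrt q\}$, with a change of regime at $q=(3-\sqrt5)/2$. Below this point, time sharing among the network topologies created by the RIS is strictly suboptimal. The limit is attained there by coding across topologies, using interference alignment and a set-inclusion matrix. The converse holds for arbitrary codes. It combines a dimension count with entropy inequalities taken along a suitable ordering of the time slots. Finally, we show that under Rayleigh fading the same limit is reached by a passive RIS that can attenuate but cannot amplify.

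## I. Introduction

A reconfigurable intelligent surface (RIS) is an array of scattering elements with tunable reflection coefficients. In an interference network, the coefficients can be chosen so that the reflected signal cancels the direct signal on selected links. The fading $K$-user interference channel has $K/2$ degrees of freedom (DoF) without an RIS [1]. It has $K$ DoF if the RIS cancels all $K(K-1)$ cross links [2].

This paper asks what is possible between these two extremes. An RIS with $N$ elements can remove $N$ links in each time slot, and it can remove different links in different slots. It thus creates a collection of parallel interference channels whose topologies are under the designer's control. The topologies and the code across them must be optimized together. We solve this problem to within one DoF for every $K$ and $N$.

### A. Prior Works

The problem was formulated by Bafghi, Jamali, Nasiri-Kenari and Schober [2]. They find the DoF region of a fixed topology and obtain an inner bound by time sharing. They also give an outer bound that treats two users at a time. Summing it over all pairs gives
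$$D\le \frac K2+\frac{N}{2(K-1)} \tag{1}$$
for the sum DoF $D$ with an active RIS. The gap between their inner and outer bounds reaches about $0.08K$; see Section V.

Later work has largely concerned the cancellation of all cross links. Jiang and Yu [3] observe a transition near $2K(K-1)$ elements for a phase-only RIS. Wang et al. [4] study the order of the number of active elements needed under gain and power constraints. Achievable DoF for two multi-antenna users and for cache-aided networks are given in [5] and [6]. To our knowledge, the gap in [2] has remained open.

Parallel interference channels can benefit from joint coding [7]. The closest example to our scheme is due to Sun, Geng and Jafar [8]. They repeat symbols across three two-user topologies to obtain a normalized sum rate of $4/3$, where separate coding gives $1$.

Our scheme uses the monomial precoders of Cadambe and Jafar [1] and labels signals by subsets of users, as in coded caching [9]. Its analysis uses Gottlieb's theorem on inclusion matrices [10] and the matroid union theorem [11]. The first step of our converse is the dimension count that Cheng and Yu [12] apply to an information-carrying RIS: a Lipschitz map cannot increase dimension, so a real tuning parameter is worth at most half a complex dimension.

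### B. Main Contributions

For $0\le N\le K(K-1)$, define
$$\Delta(K,N)=\max\left\{\frac{K}{2-\frac{N}{K(K-1)}},\ \frac{1+\sqrt{1+4N}}{2}\right\}. \tag{2}$$
Let $q^*=(3-\sqrt5)/2\approx0.382$, and let
$$\delta(q)=\max\left\{\frac1{2-q},\sqrt q\right\}=\begin{cases}1/(2-q),&0\le q\le q^*,\\ \sqrt q,&q^*\le q\le1.\end{cases} \tag{3}$$
The results are as follows.

- With an active RIS, $\Delta(K,N)-1<D\le\Delta(K,N)$. Hence $D/K\to\delta(q)$ when $K\to\infty$ and $N/K^2\to q$.
- The sum DoF is exactly $K/2$ if $N<K-1$. It is exactly $m$ if $N=m(m-1)\ge q^*K(K-1)$ for an integer $m\le K$.
- Time sharing loses a number of DoF linear in $K$ whenever $0<q<q^*$. The outer bound (1) is loose by a linear amount whenever $0<q<1$.
- Under Rayleigh fading, a passive RIS with adjustable attenuation has the same limit $\delta(q)$.
- A phase-only RIS obeys the same converse with $N$ replaced by $\lfloor N/2\rfloor$.

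We do not determine the exact sum DoF for all finite $(K,N)$, and we do not prove a matching lower bound for a phase-only RIS.

### C. Paper Organization and Notation

Section II gives the model. Sections III and IV treat the active and the passive RIS. Section V compares the bounds numerically, and Section VI concludes. The longer proofs are in the appendices.

We write $[K]=\{1,\dots,K\}$. The conjugate transpose of a matrix $\mathbf A$ is $\mathbf A^*$, and $\mathbf A_{\mathcal S}$ is its submatrix with rows in $\mathcal S$. The link from transmitter $k$ to receiver $j$ is written $(j,k)$. It is a *cross link* if $j\ne k$.

## II. System Model and Problem Formulation

### A. Channel Model

There are $K\ge2$ single-antenna transmitter–receiver pairs with independent messages. In slot $t$, receiver $j$ observes
$$Y_j(t)=\sum_{k=1}^K H_{jk}(t)X_k(t)+Z_j(t), \tag{4}$$
where the $Z_j(t)$ are independent $\mathcal{CN}(0,1)$ variables and
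$$\mathbf H(t)=\mathbf F(t)+\mathbf U(t)\,\mathrm{diag}(\boldsymbol\phi(t))\,\mathbf G(t). \tag{5}$$
Here $\mathbf F\in\mathbb C^{K\times K}$ contains the direct paths, $\mathbf G\in\mathbb C^{N\times K}$ the paths into the RIS, and $\mathbf U\in\mathbb C^{K\times N}$ the paths out of it. The vector $\boldsymbol\phi\in\mathbb C^N$ contains the reflection coefficients. Each transmitter has average power at most $P$.

The state $S(t)=(\mathbf F(t),\mathbf G(t),\mathbf U(t))$ is i.i.d. over time, has a joint density, and satisfies $\mathbb E\log(1+\|S\|)<\infty$. It is known at all nodes. Our schemes use the state causally, while the converse allows the whole state sequence to be known in advance.

The RIS chooses $\boldsymbol\phi(t)$ from a compact set $\Phi$. Its choice may depend on the states and on $P$, but not on the messages. With $C_\Sigma(P)$ denoting the sum capacity, the sum DoF is
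$$D_\Phi=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.$$

### B. Active and Passive RIS

Write $D_\Gamma(K,N)$ for $D_\Phi$ when $\Phi=\{\boldsymbol\phi:\|\boldsymbol\phi\|_\infty\le\Gamma\}$. A *passive* RIS has $\Gamma=1$. An *active* RIS has an arbitrarily large gain that does not scale with $P$, as in [2, Remark 4]. Its sum DoF is
$$D(K,N)=\sup_{\Gamma<\infty}D_\Gamma(K,N).$$
For a *phase-only* RIS, $\Phi$ is the set of vectors with unit-modulus entries.

### C. Nulling Cross Links

Let $\mathcal L$ be a set of $L\le N$ cross links. Let $\mathbf f$ collect the entries of $\mathbf F$ on $\mathcal L$. Let $\mathbf M$ be the $L\times N$ matrix with entry $U_{ji}G_{ik}$ in row $(j,k)$ and column $i$. The links in $\mathcal L$ vanish exactly when $\mathbf M\boldsymbol\phi=-\mathbf f$.

If each link in $\mathcal L$ has its own element, coupled only to the two ends of that link, then $\mathbf M$ contains an identity block. Some maximal minor of $\mathbf M$ is therefore a nonzero polynomial, and $\mathbf M$ has rank $L$ almost surely. Define
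$$\boldsymbol\phi_{\mathcal L}=-\mathbf M^*(\mathbf M\mathbf M^*)^{-1}\mathbf f,\qquad p_\Gamma(\mathcal L)=\Pr\{\|\boldsymbol\phi_{\mathcal L}\|_\infty\le\Gamma\}. \tag{6}$$
Then $p_\Gamma(\mathcal L)\to1$ as $\Gamma\to\infty$.

The simplest strategy serves $m$ users and nulls the set $\mathcal L$ of the $m(m-1)$ cross links among them. Since $\boldsymbol\phi_{\mathcal L}$ does not depend on the diagonal of $\mathbf F$, the desired links are almost surely nonzero. Hence
$$D_\Gamma(K,N)\ge m\,p_\Gamma(\mathcal L)\qquad\text{if } m\le K \text{ and } m(m-1)\le N. \tag{7}$$

## III. DoF with an Active RIS

Say that a receiver is *shielded* in a slot if all cross links into it are nulled. Shielding one receiver takes $K-1$ elements. We begin with an informal example, and then give the general scheme, the converse and the main theorem.

### A. One Shielded Receiver

Let $K\ge3$ and $N=K-1$. If the same receiver is always shielded, every pair of users still interferes in at least one direction. The sum DoF then remains $K/2$.

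Now use $K$ groups of slots, each of normalized dimension one, and shield receiver $j$ in group $j$. Each transmitter sends two layers. The first occupies a fraction $\lambda$ of each group and carries new data in every group. The second occupies the remaining fraction and repeats the same data in all groups.

Each user then sends $K\lambda+(1-\lambda)$ dimensions. If the interference is aligned, it occupies $(K-1)\lambda+(1-\lambda)$ dimensions at each receiver. These two numbers add up to $K$ when $\lambda=(K-2)/(2K-3)$, which gives a sum DoF of
$$\frac K2+\frac{K-2}{2(2K-3)}. \tag{8}$$
The repeated layer is needed because a receiver benefits from its shielded slots only to the extent that its own signal fills them.

### B. Coding Across Topologies

With many shielded receivers, repetition over all groups is wasteful. We replace it by a layer in which each block of data appears only in closely related topologies. For $B\subseteq[K]$, let $\mathcal L_B$ be the set of cross links into the receivers in $B$.

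**Theorem 1.** *Let $W$ be an integer with $0\le W\le K/2$ and $W(K-1)\le N$. Put*
$$w=\frac WK,\qquad r=\frac{W}{K-W+1},\qquad p=\min_{|B|=W}p_\Gamma(\mathcal L_B).$$
*Then for every $\lambda\in[0,1]$,*
$$D_\Gamma(K,N)\ge pK\min\{\lambda+(1-\lambda)r,\ \lambda w+(1-\lambda)(1-w)\}. \tag{9}$$

*Proof:* When the set $B$ is shielded, transmitter $k$ sends
$$X_k=u_{k,B}(\boldsymbol\xi)+\sum_{C\subset B,\ |C|=W-1}v_{k,C}(\boldsymbol\xi). \tag{10}$$
Here $\boldsymbol\xi$ is a vector of current channel gains, and $u_{k,B}$ and $v_{k,C}$ are polynomials whose coefficients are data symbols. The two terms in (9) count the transmitted dimensions and the interference-free dimensions. Appendix A gives the construction and shows that the smaller count is achieved. ∎

Suppose that $r\le1-w$. The first term in (9) is then at most the second at $\lambda=0$, and exceeds it at $\lambda=1$. So the two have a common value $d$ for some $\lambda\in[0,1]$. The identity $(1-w)(1+r)=1-r/K$ gives
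$$(2-w)d=1-\frac{(1-\lambda)r}{K}.$$
Also $(1-\lambda)r=\kappa(1-d)$, where $\kappa=W/(K+1-2W)$. Thus $D_\Gamma(K,N)\ge p\,\underline D(K,W)$, where
$$\underline D(K,W)=\frac{K-(1-\lambda)r}{2-w}=\frac{K(K-\kappa)}{2K-W-\kappa}. \tag{11}$$
This equals $K/2$ for $W=0$, and it equals (8) for $W=1$.

### C. Converse

The converse depends on the RIS only through its number of real tuning parameters.

**Theorem 2.** *Let $\Phi$ be the image of a compact subset of $\mathbb R^s$ under a Lipschitz map, and let $Q=\min\{\lfloor s/2\rfloor,K(K-1)\}$. Then*
$$D_\Phi\le\Delta(K,Q).$$
*If $Q<K-1$, then $D_\Phi\le K/2$.*

*Proof:* A dimension count shows that at most $Q$ cross links can be very weak at the same time. We assign a weight to each slot according to its weakest links, and apply the chain rule for entropy in order of decreasing weight. This reduces the problem to an extremal question about a single topology. The details are in Appendix B. ∎

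The theorem covers nonlinear codes. It also covers strategies in which the RIS weakens links to any power-dependent level without removing them.

### D. Sum DoF

**Theorem 3.** *For every $K\ge2$ and $0\le N\le K(K-1)$,*
$$\Delta(K,N)-1<D(K,N)\le\Delta(K,N). \tag{12}$$
*Moreover:*

1. *$D(K,N)=K/2$ if $N<K-1$. If $K\ge3$ and $N\ge K-1$, then $D(K,N)>K/2$.*
2. *$D(K,N)=m$ if $N=m(m-1)\ge q^*K(K-1)$ for an integer $m\le K$.*

*Proof:* The upper bounds follow from Theorem 2 with $s=2N$. In the lower bounds we let $\Gamma\to\infty$, so that all nulling probabilities tend to one.

Write $q=N/(K(K-1))$, and let $\Delta_1$ and $\Delta_2$ be the two terms in (2). Note that $\Delta_2(\Delta_2-1)=N$. If $\Delta_2\ge\Delta_1$, then (7) with $m=\lfloor\Delta_2\rfloor$ proves (12).

Suppose that $\Delta_1>\Delta_2$. Since $\Delta_1\le K$,
$$N<\Delta_1(\Delta_1-1)\le\Delta_1^2\,\frac{K-1}{K}.$$
This is the inequality $q(2-q)^2<1$. Since $1-q(2-q)^2=(1-q)(1-3q+q^2)$, it follows that $q<q^*$.

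Take $W=\lfloor N/(K-1)\rfloor$. Then $w\le q<q^*$, and so
$$r\le\frac w{1-w}\le\sqrt{q^*}\le1-w,\qquad \frac1{2-w}\le\frac1{2-q}\le\sqrt{q^*}.$$
Hence (11) applies. Using $K(q-w)<1$, we obtain
$$\Delta_1-\underline D(K,W)=\frac{K(q-w)}{(2-q)(2-w)}+\frac{(1-\lambda)r}{2-w}<2q^*<1.$$
This proves (12).

Statement 1 follows from Theorem 2 and from (11) with $W=0$ and $W=1$. In statement 2 we have $q\ge q^*$, so the argument above gives $\Delta=\Delta_2=m$. This value is achieved by (7). ∎

The two regimes in (3) have a simple interpretation for large $K$. Suppose a fraction $q$ of the receivers is shielded, and each user spreads $d$ dimensions evenly over the slots. A receiver sees aligned interference of dimension $(1-q)d$. The balance $d+(1-q)d=1$ gives $d=1/(2-q)$.

To fill the shielded slots, the signal (10) needs at least $q/(1-q)$ dimensions. This is affordable exactly when $q/(1-q)\le1/(2-q)$, that is, when $q\le q^*$. At the same point it becomes better to isolate $\sqrt q\,K$ users and switch off the others.

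Inverting (3), a target of $d\in[1/2,1]$ DoF per user requires $(\min\{2-1/d,\ d^2\}+o(1))K^2$ elements, and this many suffice.

## IV. DoF with a Passive RIS

Theorem 2 applies to a passive RIS without change. For achievability, the nulling coefficients must now be small enough.

### A. Adjustable Amplitudes

By *Rayleigh fading* we mean that all entries of the state are independent, those of $\mathbf G$ and $\mathbf U$ are $\mathcal{CN}(0,1)$, and those of $\mathbf F$ are $\mathcal{CN}(0,\sigma^2)$ for a fixed $\sigma>0$.

**Theorem 4.** *Under Rayleigh fading, let $K\to\infty$ with $N/K^2\to q\in[0,1]$. For every fixed $\Gamma>0$, and in particular for $\Gamma=1$,*
$$\frac{D_\Gamma(K,N)}{K}\to\delta(q).$$

*Proof:* Theorem 2 gives the upper bound. For $q=0$, the lower bound is Theorem 1 with $W=0$.

Let $q>0$. Lemma 4 in Appendix C shows that $p_\Gamma(\mathcal L)\to1$ whenever $|\mathcal L|/K^2$ converges to a number in $(0,q)$. For $0<\theta<\min\{q,q^*\}$, apply (11) with $W=\lfloor\theta K\rfloor$. By symmetry, $p_\Gamma(\mathcal L_B)$ is the same for all $B$ of this size. We obtain $\liminf D_\Gamma/K\ge1/(2-\theta)$.

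For $0<\theta<\sqrt q$, apply (7) with $m=\lfloor\theta K\rfloor$ to obtain $\liminf D_\Gamma/K\ge\theta$. Taking suprema over $\theta$ in both cases gives $\delta(q)$. ∎

### B. Adjustable Phases Only

A phase-only RIS has $s=N$ real parameters, so Theorem 2 gives the following.

**Corollary 1.** *With a phase-only RIS of $N\le2K(K-1)$ elements, the sum DoF is at most $\Delta(K,\lfloor N/2\rfloor)$. In particular, no code exceeds $K/2$ DoF if $N<2(K-1)$, and no code attains $K$ DoF if $N<2K(K-1)$.*

The count $2K(K-1)$, which arises in [3] for exact nulling, is therefore necessary for every strategy in this model.

## V. Numerical Results

We first evaluate time sharing. For a fixed topology, the DoF region is given by $0\le d_j\le1$ and by $d_j+d_k\le1$ for each pair of users joined by a link in either direction [2, Theorem 1]. This polytope has half-integral vertices [13].

A vertex with $b$ users at DoF $1$ and $a-b$ users at DoF $1/2$ requires $b(2a-b-1)$ nulled links. Time sharing therefore achieves
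$$D_{\rm ts}=\max\left\{\frac{a+b}2:\ 0\le b\le a\le K,\ \ b(2a-b-1)\le N\right\},$$
where $a$ and $b$ are integers.

In the limit of large $K$, the objective is convex in $b$ along the boundary $b(2a-b)=qK^2$. The maximum is thus at $a=K$ or at $a=b$, and
$$\frac{D_{\rm ts}}K\to\max\left\{1-\tfrac12\sqrt{1-q},\ \sqrt q\right\}.$$
This is strictly less than $\delta(q)$ for $0<q<q^*$. The bound (1) tends to $(1+q)/2$ per user, which is strictly more than $\delta(q)$ for $0<q<1$. At $q=0.36$, the old bounds are $0.6$ and $0.68$, and the true limit is $0.6097\ldots$.

The table shows the case $K=100$. The new lower bounds come from (11) and (7). Non-terminating decimals are rounded outward.

| $N$ | Time sharing [2] | New lower bound | New upper bound | Bound (1) from [2] |
|---|---|---|---|---|
| 99 | 50 | 50.248 | 50.252 | 50.5 |
| 990 | 52.5 | 52.600 | 52.632 | 55 |
| 1980 | 55 | 55.474 | 55.556 | 60 |
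| 2970 | 58 | 58.645 | 58.824 | 65 |
| 4830 | 70 | 70 | 70 | 74.394 |

## VI. Conclusions

This paper determines the sum DoF of the $K$-user interference channel with an active RIS to within one, for every number of users and elements. For large networks the DoF per user is $\max\{1/(2-q),\sqrt q\}$, and under Rayleigh fading a passive RIS with adjustable amplitudes attains the same value. A small surface is best used to shield a changing set of receivers, with one code across the resulting topologies. A large surface is best used to isolate a subset of the users. The full DoF region and the exact sum DoF for the remaining finite $(K,N)$ are still open.

## Appendix A: Proof of Theorem 1

We use two published results.

- **Inclusion matrices** [10]. If $1\le W\le(K+1)/2$, the linear map $(v_C)_{|C|=W-1}\mapsto\big(\sum_{C\subset B}v_C\big)_{|B|=W}$ is injective over $\mathbb C$.
- **Matroid union** [11]. Let $\mathbf V$ and $\mathbf J$ be matrices with the same $T$ rows. The largest size of a union of an independent row set of $\mathbf V$ and an independent row set of $\mathbf J$ equals
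$$\min_{\mathcal S\subseteq[T]}\{T-|\mathcal S|+\operatorname{rank}\mathbf V_{\mathcal S}+\operatorname{rank}\mathbf J_{\mathcal S}\}. \tag{13}$$

For $W=0$, all terms involving $C$ below are absent.

### A. Frames

We may assume $p>0$. Fix $0<p'<p$. Choose $\Gamma'$ so that, for every $W$-subset $B$, the event
$$\mathcal A_B=\{\|\boldsymbol\phi_{\mathcal L_B}\|_\infty\le\Gamma,\ \|S\|\le\Gamma'\}$$
has probability at least $p'$.

Let $\nu=K(K-1)$, and let $n$ be a large integer. A frame has $T=\binom KWn^\nu$ positions, with $n^\nu$ positions of each *type* $B$. The positions are filled in a fixed order. A position of type $B$ is filled by the next slot in which $\mathcal A_B$ occurs, and the RIS uses $\boldsymbol\phi_{\mathcal L_B}$ in that slot. The transmitters are silent in skipped slots. Frames are i.i.d. and last at most $T/p'$ slots on average.

At a position of type $B$, define $\boldsymbol\xi=(\xi_{jk})_{j\ne k}\in\mathbb C^\nu$ by
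$$\xi_{jk}=\begin{cases}H_{jk},&j\notin B,\\ F_{jk},&j\in B.\end{cases}$$
For fixed $(\mathbf G,\mathbf U)$, consider the map $\mathbf F\mapsto(\boldsymbol\xi,H_{11},\dots,H_{KK})$. It preserves the entries on $\mathcal L_B$ and shifts the others by linear functions of those entries. It is therefore invertible and linear.

Consequently these $K^2$ variables have a joint density, also after conditioning on $\mathcal A_B$. They are independent across positions. Every nonzero polynomial in them is almost surely nonzero, so we may compute all ranks by treating them as indeterminates.

### B. Signals and Interference

Let $\mathcal M$ be the set of the $n^\nu$ monomials in $\boldsymbol\xi$ with all exponents in $\{0,\dots,n-1\}$. Let $\mathcal M_1$ consist of those whose exponent of $\xi_{12}$ is less than $\lfloor\lambda n\rfloor$, and let $\mathcal M_2=\mathcal M\setminus\mathcal M_1$.

Let $\mathcal M_i^+$ be the set of products of a monomial in $\mathcal M_i$ with one coordinate of $\boldsymbol\xi$. Multiplication by a coordinate raises one exponent by one, so $|\mathcal M_i^+|\le|\mathcal M_i|+\nu n^{\nu-1}$.

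Transmitter $k$ sends (10), with $u_{k,B}\in\operatorname{span}\mathcal M_1$ and $v_{k,C}\in\operatorname{span}\mathcal M_2$. Let $\mathbf V$ be the matrix that maps the coefficients of these polynomials to the $T$ transmitted values. It is the same for all users.

Distinct monomials are linearly independent functions. Evaluation at the $n^\nu$ positions of one type is therefore a bijection from $\operatorname{span}\mathcal M$ to $\mathbb C^{n^\nu}$. Since $\mathcal M_1$ and $\mathcal M_2$ are disjoint, the transmitted values determine each $u_{k,B}$ and each sum $\sum_{C\subset B}v_{k,C}$. By [10], they determine each $v_{k,C}$. Thus, as $n\to\infty$,
$$\operatorname{rank}\mathbf V=\binom KW|\mathcal M_1|+\binom K{W-1}|\mathcal M_2|=T\big(\lambda+(1-\lambda)r+o(1)\big). \tag{14}$$

Fix a receiver $j$. Let $\mathcal R$ be the set of positions whose type contains $j$, and let $\mathcal R^c$ be its complement. There is no interference on $\mathcal R$. At a position of type $B\not\ni j$, the interference is
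$$\tilde u_B(\boldsymbol\xi)+\sum_{C\subset B,\ |C|=W-1}\tilde v_C(\boldsymbol\xi),$$
where
$$\tilde u_B=\sum_{k\ne j}\xi_{jk}u_{k,B}\in\operatorname{span}\mathcal M_1^+,\qquad \tilde v_C=\sum_{k\ne j}\xi_{jk}v_{k,C}\in\operatorname{span}\mathcal M_2^+.$$
Only sets $B$ and $C$ that avoid $j$ occur. Let $\mathbf J$ map the coefficients of arbitrary such $\tilde u_B$ and $\tilde v_C$ to the resulting $T$ values, with zero rows on $\mathcal R$. Its column space contains all the interference. Counting columns gives
$$\operatorname{rank}\mathbf J\le\binom{K-1}W|\mathcal M_1^+|+\binom{K-1}{W-1}|\mathcal M_2^+|\le T\big(\lambda(1-w)+(1-\lambda)w+o(1)\big). \tag{15}$$

We also have
$$\operatorname{rank}\mathbf V_{\mathcal R}=|\mathcal R|. \tag{16}$$
To see this, set $v_{j,C}=0$ for all $C\ni j$. Each type $B\ni j$ then carries $u_{j,B}+v_{j,B\setminus\{j\}}$. These are arbitrary elements of $\operatorname{span}\mathcal M$, and they can be chosen separately for different $B$.

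### C. Separating Signal from Interference

Let $\mathbf D$ be the diagonal matrix of the gains $H_{jj}$ over the frame. We claim that
$$\operatorname{rank}[\mathbf D\mathbf V,\ \mathbf J]=\min\{T,\ \operatorname{rank}\mathbf V+\operatorname{rank}\mathbf J\}. \tag{17}$$

Expand any minor of $[\mathbf D\mathbf V,\mathbf J]$ along its columns from $\mathbf D\mathbf V$. Different terms of this Laplace expansion contain different monomials in the entries of $\mathbf D$, so they cannot cancel. The rank is therefore the largest size of a disjoint union of an independent row set of $\mathbf V$ and one of $\mathbf J$. This is (13).

The function minimized in (13) is submodular. Hence the union of all its minimizers is again a minimizer.

The function is invariant under permutations of positions within a type. It is also invariant under the permutations of types induced by permuting $[K]\setminus\{j\}$. Indeed, both operations only permute columns and rename the indeterminate vectors $\boldsymbol\xi$ attached to the positions.

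The union of all minimizers is thus a union of orbits. The only orbits are $\mathcal R$ and $\mathcal R^c$, which leaves four candidates:

- $\mathcal S=\emptyset$ gives $T$.
- $\mathcal S=\mathcal R$ gives $T$, by (16).
- $\mathcal S=[T]$ gives $\operatorname{rank}\mathbf V+\operatorname{rank}\mathbf J$.
- $\mathcal S=\mathcal R^c$ gives $|\mathcal R|+\operatorname{rank}\mathbf V_{\mathcal R^c}+\operatorname{rank}\mathbf J$, which is at least $\operatorname{rank}\mathbf V+\operatorname{rank}\mathbf J$.

This proves (17).

### D. Achievable Rate

Receiver $j$ projects its observation onto the orthogonal complement of the column space of $\mathbf J$. This leaves an interference-free Gaussian vector channel with a known matrix $\boldsymbol\Psi$. By (17), its rank is almost surely
$$\rho=\min\{\operatorname{rank}\mathbf V,\ T-\operatorname{rank}\mathbf J\}.$$

The entries of $\mathbf V$ are bounded, by the definition of $\mathcal A_B$. Independent Gaussian data symbols of power $cP$ therefore meet the power constraint for some constant $c>0$. Coding over many frames achieves $\mathbb E\log\det(\mathbf I+cP\boldsymbol\Psi\boldsymbol\Psi^*)$ per frame. By Fatou's lemma, this is at least $(\rho-o(1))\log P$.

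Each user thus obtains at least $p'\rho/T$ DoF. Substituting (14) and (15), and letting $n\to\infty$ and $p'\to p$, gives (9). ∎

## Appendix B: Proof of Theorem 2

If $Q=K(K-1)$, then $\Delta(K,Q)=K$ and the claim is the single-user bound. Assume $Q<K(K-1)$ from now on.

### A. Number of Weak Links

For a state $S$, define
$$g(S)=\max\Big\{1,\ \max_{\boldsymbol\phi\in\Phi}\max_{j,k}|H_{jk}|\Big\},\qquad c(S)=\min_{\boldsymbol\phi\in\Phi}\ \min_{|\mathcal L|=Q+1}\ \max_{(j,k)\in\mathcal L}|H_{jk}|,$$
where $\mathcal L$ ranges over sets of cross links. Our assumptions give $\mathbb E\log g<\infty$.

**Lemma 1.** *Almost surely, $c(S)>0$.*

*Proof:* Fix $\mathbf G$, $\mathbf U$ and a set $\mathcal L$ of $Q+1$ cross links. Consider the values of $(F_{jk})_{(j,k)\in\mathcal L}$ that can be cancelled by some $\boldsymbol\phi\in\Phi$. They form a Lipschitz image of a subset of $\mathbb R^s$ inside $\mathbb R^{2Q+2}$. Since $s<2Q+2$, this image has Lebesgue measure zero.

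By Fubini's theorem, almost surely no such $\mathcal L$ can be nulled. The minimum defining $c(S)$ is attained because $\Phi$ is compact, so it is positive. ∎

For every $\boldsymbol\phi\in\Phi$, all cross links other than the $Q$ weakest thus have modulus at least $c(S)$.

### B. An Extremal Problem for One Topology

**Definition 1.** Let $\mathcal N$ be a set of cross links. A pair $(A,B)$ of subsets of $[K]$ is *separated by* $\mathcal N$ if every cross link $(j,k)$ with $j\in B$ and $k\in A$ belongs to $\mathcal N$.

**Lemma 2.** *If $|\mathcal N|\le Q$, there is a $\mu\in[0,1]$ such that*
$$\mu|A|+(1-\mu)|B|\le\Delta(K,Q)$$
*for every pair separated by $\mathcal N$. If $Q<K-1$, this holds with $\mu=1/2$ and with $K/2$ in place of $\Delta(K,Q)$.*

*Proof:* For the last statement, suppose a separated pair has $|A|+|B|>K$. Pass to subsets whose sizes add up to $K+1$. If the smaller size is $b$, then $1\le b\le K-1$. The pair then requires at least $b(K+1-b)-b\ge K-1$ links in $\mathcal N$, a contradiction.

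For the main statement, let $\mathcal C$ be the convex hull of the points $(|A|,|B|)$ over all separated pairs. It contains $(K,0)$ and $(0,K)$, and it is closed under decreasing either coordinate within the nonnegative quadrant. Let
$$d=\max_{(y_1,y_2)\in\mathcal C}\min\{y_1,y_2\}\ge K/2.$$
By the minimax theorem, some $\mu\in[0,1]$ satisfies $\mu y_1+(1-\mu)y_2\le d$ on $\mathcal C$. In particular, $(d,d)$ is a boundary point of $\mathcal C$.

Put $e=K-d\le d$ and
$$\tau=d-\frac{e^2}d=2K-\frac{K^2}d.$$
It suffices to prove that
$$|\mathcal N|\ge\min\{d(d-1),\ (K-1)\tau\}. \tag{18}$$
Indeed, $Q\ge d(d-1)$ bounds $d$ by the second term of $\Delta(K,Q)$, and $Q\ge(K-1)\tau$ bounds it by the first.

If one separated pair has $|A|\ge d$ and $|B|\ge d$, then $|\mathcal N|\ge\lceil d\rceil(\lceil d\rceil-1)$, and (18) holds.

Otherwise, $(d,d)$ lies strictly between the size pairs of two separated pairs. These have the form $(d+x,b)$ and $(a,d+z)$, with $x,z>0$ and $a,b<d$. By collinearity, there is an $\eta>0$ such that
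$$b=d-\eta x,\qquad a=d-z/\eta,\qquad xz=(d-a)(d-b). \tag{19}$$

Let $\theta$ be the fractional part of $d$. The four sizes are integers, so $x,z\ge1-\theta$ and $d-a,\,d-b\ge\theta$. Thus $x+z\ge2(1-\theta)$, and also $x+z\ge2\sqrt{xz}\ge2\theta$. It follows that $x+z\ge1$.

The two pairs define two rectangles in $[K]\times[K]$. They share at most $ab$ entries, and together they contain at most $a+b$ diagonal entries. Hence $|\mathcal N|\ge f$, where by (19)
$$\begin{aligned}f&=b(d+x)+a(d+z)-ab-a-b\\&=d^2-xz+(x-1)b+(z-1)a.\end{aligned} \tag{20}$$

Now keep $d$ and $\eta$ fixed, and regard $a$, $b$ and $f$ as functions of real $(x,z)$ through (19). The quadratic part of $f$ is $-(\eta x^2+xz+z^2/\eta)$, so $f$ is concave. The actual point lies in the polygon
$$0\le x\le\bar x=\min\{e,d/\eta\},\qquad 0\le z\le\bar z=\min\{e,\eta d\},\qquad x+z\ge1,$$
on which $a,b\ge0$. It is enough to bound $f$ at the vertices, which are of three kinds.

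*1) Vertices on the line $x+z=1$.* Here (20) gives
$$f=d^2-d+xz(\eta+1/\eta-1)\ge d(d-1).$$

*2) Vertices on an axis.* If $z=0$ and $x\ge1$, then $a=d$ and $f=d^2-d+(x-1)b\ge d(d-1)$. The other axis is symmetric.

*3) The vertex $(\bar x,\bar z)$.* If both coordinates were less than $e$, then $d^2=\bar x\bar z<e^2$, which is impossible. By symmetry, assume $\bar x=e$.

If $\bar z=\eta d$, then $a=0$ and $\eta\le e/d$. So $f=(K-1)(d-\eta e)\ge(K-1)\tau$.

If $\bar z=e$, then $f=(K-1)(a+b)-ab$, while (19) gives $\tau=a+b-ab/d$. Hence $f\ge(K-1)\tau$ when $d\le K-1$.

It remains to treat $\bar x=\bar z=e$ with $d>K-1$. Then $d>1$, and $1/2\le e<1$ because $x+z\ge1$. Also $a+b=2d-e(\eta+1/\eta)\le2(d-e)$. Therefore
$$\begin{aligned}f&\ge d^2-e^2-2(1-e)(d-e)\\&=d^2-d+d(2e-1)+2e-3e^2\\&\ge d^2-d+(3e-1)(1-e)\ \ge\ d(d-1).\end{aligned}$$
This proves (18). ∎

### C. Entropy Inequalities

Consider any code of length $n$, and condition on the entire state sequence. All gains are then fixed, and the inputs of different transmitters are independent. Since there is no feedback, the slots may be relabeled in any order. Fix one such order.

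Write $g_t=g(S(t))$ and $c_t=c(S(t))$, and let $P_t=\sum_k\mathbb E|X_k(t)|^2$ under this conditioning. Set
$$\ell_t=\log(1+g_t^2P_t),\qquad \gamma_t=\log(g_t^2/c_t^2)\ge0.$$
Let $\mathcal N_t$ be the set of the $Q$ weakest cross links in slot $t$, with ties broken by a fixed rule. Define
$$\tilde X_k(t)=g_tX_k(t)+\tilde Z_k(t),\qquad J_k(t)=Y_k(t)-H_{kk}(t)X_k(t),$$
where the $\tilde Z_k(t)$ are new independent $\mathcal{CN}(0,1)$ variables. Finally, let
$$\begin{aligned}\alpha_k(t)&=h\big(\tilde X_k(t)\,\big|\,\tilde X_k^{t-1}\big)-\log\pi\mathrm e,\\ \beta_k(t)&=\ell_t-h\big(J_k(t)\,\big|\,J_k^{t-1}\big)+\log\pi\mathrm e.\end{aligned}$$
Both numbers lie in $[0,\ell_t]$, since each entropy is at least that of the noise and at most that of a Gaussian with variance $1+g_t^2P_t$.

**Lemma 3.** *For every user $k$ and every $0\le m\le n$,*
$$I(X_k^n;Y_k^n)\le\sum_{t\le m}\alpha_k(t)+\sum_{t>m}\beta_k(t). \tag{21}$$
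*For every slot $t$ and every cross link $(j,k)\notin\mathcal N_t$,*
$$\alpha_k(t)+\beta_j(t)\le\ell_t+\gamma_t. \tag{22}$$

*Proof:* Since $|H_{kk}(t)|\le g_t$ and the interference is independent of $X_k^n$, the channel to $Y_k^m$ is a degraded version of the channel to $\tilde X_k^m$. Thus
$$I(X_k^n;Y_k^m)\le I(X_k^n;\tilde X_k^m)=\sum_{t\le m}\alpha_k(t).$$
For $t>m$, the independence of $J_k^n$ and $X_k^n$ gives
$$I\big(X_k^n;Y_k(t)\,\big|\,Y_k^{t-1}\big)=h\big(Y_k(t)\,\big|\,Y_k^{t-1}\big)-h\big(J_k(t)\,\big|\,J_k^{t-1}\big)\le\beta_k(t).$$
The chain rule proves (21).

For (22), let $O(i)=H_{jk}(i)X_k(i)+Z_j(i)$. Conditioning on the inputs of all transmitters other than $k$ gives
$$h\big(J_j(t)\,\big|\,J_j^{t-1}\big)\ge h\big(O(t)\,\big|\,O^{t-1}\big).$$
The sequence $O^n$ has the same law as the sequence
$$\frac{H_{jk}(i)}{g_i}\tilde X_k(i)+Z'(i),$$
where the $Z'(i)$ are independent complex Gaussians of variance $1-|H_{jk}(i)|^2/g_i^2$. In this representation, condition further on $\tilde X_k^{t-1}$ and $Z'(1),\dots,Z'(t)$. This gives
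$$h\big(O(t)\,\big|\,O^{t-1}\big)\ge h\big(\tilde X_k(t)\,\big|\,\tilde X_k^{t-1}\big)+\log\frac{|H_{jk}(t)|^2}{g_t^2}.$$
Since $|H_{jk}(t)|\ge c_t$, inequality (22) follows. ∎

### D. Completing the Proof

Write $\Delta=\Delta(K,Q)$, or $\Delta=K/2$ if $Q<K-1$. Let $\mu_t$ be the weight that Lemma 2 assigns to $\mathcal N_t$. Order the slots so that $\mu_1\ge\dots\ge\mu_n$, and use this order in Lemma 3.

In (21), let $m$ be the number of weights exceeding a threshold. Averaging over a uniform threshold in $(0,1)$ and summing over the users gives
$$\sum_kI(X_k^n;Y_k^n)\le\sum_t\Sigma_t,\qquad \Sigma_t=\sum_k\big[\mu_t\alpha_k(t)+(1-\mu_t)\beta_k(t)\big].$$

Fix $t$. For $0<\theta<\ell_t+\gamma_t$, define
$$A_\theta=\{k:\alpha_k(t)>\theta\},\qquad B_\theta=\{j:\beta_j(t)>\ell_t+\gamma_t-\theta\}.$$
By (22), this pair is separated by $\mathcal N_t$. Lemma 2 therefore gives
$$\Sigma_t=\int_0^{\ell_t+\gamma_t}\big[\mu_t|A_\theta|+(1-\mu_t)|B_\theta|\big]\,d\theta\le\Delta\,(\ell_t+\gamma_t).$$
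We also have $\Sigma_t\le K\ell_t$. For any constant $\gamma_0>0$, the two bounds imply
$$\Sigma_t\le\Delta\ell_t+K\gamma_0+K\ell_t\,\mathbf 1\{\gamma_t>\gamma_0\}.$$

The sum of the right side over $t$ does not depend on the order, so we may restore the original order and average over the states. Let $\varepsilon=\Pr\{\gamma_1>\gamma_0\}$. We have $\ell_t\le\log g_t^2+\log(1+P_t)$ and $\frac1n\sum_t\mathbb EP_t\le KP$. Fano's inequality and Jensen's inequality yield
$$C_\Sigma(P)\le\Delta\log(1+KP)+K\varepsilon\log\Big(1+\frac{KP}\varepsilon\Big)+K\gamma_0+2K\,\mathbb E\log g^2,$$
where the second term is zero if $\varepsilon=0$.

Thus $D_\Phi\le\Delta+K\varepsilon$. By Lemma 1, $\varepsilon\to0$ as $\gamma_0\to\infty$, which proves the theorem. ∎

## Appendix C: Nulling with Bounded Coefficients

We use two results on random matrices.

- **Bai and Zhou** [14, Theorem 1.1]. Let $\mathbf m_1,\dots,\mathbf m_n\in\mathbb C^L$ be i.i.d. with $\mathbb E\,\mathbf m\mathbf m^*=\mathbf I$, and let $L/n\to y\in(0,1)$. Suppose that $\mathbb E|\mathbf m^*\mathbf B\mathbf m-\operatorname{tr}\mathbf B|^2=o(n^2)$ for deterministic $\mathbf B$ of bounded operator norm. Then the empirical spectral distribution of $\frac1n\sum_i\mathbf m_i\mathbf m_i^*$ converges to the Marchenko–Pastur law, whose support is $[(1-\sqrt y)^2,(1+\sqrt y)^2]$.
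- **Oliveira** [15]. Let $\mathbf x_1,\dots,\mathbf x_n\in\mathbb R^k$ be i.i.d. with second-moment matrix $\boldsymbol\Sigma$. Suppose that $(\mathbb E(\mathbf v^T\mathbf x)^4)^{1/2}\le h\,\mathbf v^T\boldsymbol\Sigma\mathbf v$ for all $\mathbf v$. There is a constant $C(h)$ such that, if $n\ge C(h)(k+\log(2/\zeta))$, then $\frac1n\sum_i\mathbf x_i\mathbf x_i^T\succeq\boldsymbol\Sigma/2$ with probability at least $1-\zeta$.

**Lemma 4.** *Under Rayleigh fading, let $K\to\infty$ with $N/K^2\to q$. Let $\mathcal L$ be a set of $L$ cross links with $L/K^2\to q'\in(0,q)$. Then $p_\Gamma(\mathcal L)\to1$ for every fixed $\Gamma>0$.*

*Proof:* The columns of $\mathbf M$ are i.i.d. copies of the restriction $\mathbf m$ of $\mathbf u\otimes\mathbf g$ to $\mathcal L$, where $\mathbf u$ and $\mathbf g$ are independent $\mathcal{CN}(0,\mathbf I_K)$ vectors. The vector $\mathbf m$ is circularly symmetric, and $\mathbb E\,\mathbf m\mathbf m^*=\mathbf I$.

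Pad a matrix $\mathbf B$ with zeros to size $K^2\times K^2$. The Gaussian fourth-moment formula gives
$$\mathbb E|\mathbf m^*\mathbf B\mathbf m-\operatorname{tr}\mathbf B|^2=\|\mathbf B\|_F^2+\|\operatorname{tr}_1\mathbf B\|_F^2+\|\operatorname{tr}_2\mathbf B\|_F^2, \tag{23}$$
where $\operatorname{tr}_1$ and $\operatorname{tr}_2$ are the two partial traces. For $\|\mathbf B\|\le1$, the right side is at most $K^2+2K^3=o(L^2)$. Taking $\mathbf B=\mathbf y\mathbf y^*$ also gives $\mathbb E|\mathbf y^*\mathbf m|^4\le4\|\mathbf y\|^4$.

Split $\mathbf M=[\mathbf M_1,\mathbf M_2]$, where $\mathbf M_1$ has $\lfloor(L+N)/2\rfloor$ columns and $\mathbf M_2$ has the remaining $n_2=\Theta(L)$ columns. The following three statements hold with probability tending to one.

1. For a constant $c_1>0$, the span $\mathcal E$ of the eigenvectors of $\mathbf M_1\mathbf M_1^*$ with eigenvalue below $c_1L$ has dimension $o(L)$. This follows from (23) and [14].

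2. We have $\|\mathbf M_2^*\mathbf y\|^2\ge n_2\|\mathbf y\|^2/4$ for all $\mathbf y\in\mathcal E$. To see this, condition on $\mathbf M_1$ and project the columns of $\mathbf M_2$ onto $\mathcal E$, viewed as a real space. The projections have $\boldsymbol\Sigma=\mathbf I/2$ and satisfy the hypothesis of [15] with $h=4$. Take $\zeta=1/L$.

3. We have $\|\mathbf M_2\|\le L^{0.8}$. This follows from Markov's inequality and
$$\mathbb E\|\mathbf M_2\|^4\le\mathbb E\|\mathbf M_2^*\mathbf M_2\|_F^2\le4n_2L^2+n_2^2L=O(L^3).$$

Assume these statements hold, and write a unit vector as $\mathbf y=\mathbf y_1+\mathbf y_2$ with $\mathbf y_1\in\mathcal E$ and $\mathbf y_2\perp\mathcal E$. If $\|\mathbf y_2\|\ge L^{-0.35}$, then $\|\mathbf M_1^*\mathbf y\|^2\ge c_1L^{0.3}$. Otherwise,
$$\|\mathbf M_2^*\mathbf y\|\ge\tfrac12\sqrt{n_2}\,\|\mathbf y_1\|-L^{0.45},$$
which is of order $\sqrt L$. Hence $\mathbf M\mathbf M^*\succeq c_1L^{0.3}\mathbf I$ for large $K$.

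Given such an $\mathbf M$, the vector $\mathbf f$ is still $\mathcal{CN}(0,\sigma^2\mathbf I)$. By (6), every entry of $\boldsymbol\phi_{\mathcal L}$ is then a centered complex Gaussian of variance at most $\sigma^2/(c_1L^{0.3})$. The probability that some entry exceeds $\Gamma$ in modulus is at most $N\exp(-c_1\Gamma^2L^{0.3}/\sigma^2)$, which tends to zero. ∎
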